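\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Spillovers beyond the first-order approach]{Incentive Design with Spillovers beyond the First-Order Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A principal motivates a team with payments that depend on a joint outcome. Dasaratha, Golub, and Shah (2024) show that optimal contracts balance productivity, centrality, and responsiveness across agents, assuming that equilibrium varies differentiably with the contract. We remove this assumption. Every optimal contract satisfies an augmented balance condition, in which deterring a colleague's deviation is a further source of centrality. The condition is nondegenerate for almost every degree of cost convexity, though not for all. We then determine when the original condition survives: it holds in all teams with nondecreasing marginal costs of performance if and only if outcome probabilities satisfy a one-sided tangent inequality. The augmented condition extends to participation constraints and multidimensional performance.
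\end{abstract}

\maketitle

\section{Introduction}

A team bonus has two jobs. It must reward each member for a little extra effort, and it must keep him from giving up altogether and relying on his colleagues. When can a designer attend to the first job alone, and how should she divide pay when she cannot?

We study these questions in the model of Dasaratha, Golub, and Shah (2024), henceforth DGS. Efforts determine a team performance, performance determines the distribution of an observable outcome, and a principal commits to nonnegative payments contingent on that outcome. The main theorem of DGS is a \emph{balance condition}: at an optimal contract, the product of productivity, network centrality, and responsiveness to money is the same for all agents paid at a given outcome. The theorem assumes that equilibrium can be selected differentiably near the optimal contract. This is an assumption about the solution, and it can fail.

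To see what is at stake, suppose that Carl is indifferent between working hard and doing almost nothing. A small cut in his bonus now causes a large drop in performance. A small change in his colleague Dan's effort may do the same. Dan's effort therefore has a value that marginal spillovers miss: it helps to keep Carl from shirking.

Our first contribution is a balance condition for every optimal contract (Theorem~\ref{t:main}). It adds a deterrence term to the equation defining centrality, and another to the pay of any agent who is on the verge of deviating. Conditions of this generality can be degenerate, in the sense of giving no weight to profit. We show that degeneracy occurs, but only for a null set of values of a single parameter governing the convexity of costs.

Our second contribution is to find the exact scope of the original condition (Theorem~\ref{t:iff}). Call a team \emph{regular} if each member's marginal cost of raising performance is nondecreasing in his own effort. Balance holds in all regular teams if and only if the outcome probabilities satisfy a \emph{tangent condition}: as performance falls, the probability of any good-news event stays below its tangent line. If the condition holds, nothing need be assumed about uniqueness, stability, or differentiability of equilibrium. If it fails, there is a team of two agents with additive production in which no optimal contract is balanced. With two outcomes, the condition is concavity of the success probability.

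Section~\ref{s:ext} extends the first result to participation constraints and multidimensional performance, two directions that DGS leave open.

\subsection*{Related literature}

The model, the balance condition, and its interpretation through centrality are due to DGS. Their online appendix shows that the conditions of Rogerson (1985), with concave production and a compactness hypothesis, yield an optimal contract with a strict equilibrium. Nonsingularity of the equilibrium Jacobian remains a separate hypothesis there. They also give balance conditions along those perturbations that happen to preserve equilibrium. Theorem~\ref{t:main} covers all perturbations, and Theorem~\ref{t:iff} replaces their sufficient conditions with a necessary and sufficient one. We treat actions as the principal's choice variables, following Grossman and Hart (1983); Zuo (2024) studies computation in a closely related team model.

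For one agent, attaching multipliers to distant best responses goes back to Mirrlees (1999) and is developed by Araujo and Moreira (2001) and Ke and Ryan (2018). Part (i) of Theorem~\ref{t:main} carries this idea to teams, by the separation argument of John (1948). The link between nondegenerate multipliers and regularity of a value function is Clarke's (1976) notion of calmness. Ke, Yao, Ye, and Zhang (2022) prove that a form of calmness is generic in bilevel programs with one follower and a scalar upper-level variable, and Bai, Yao, Ye, and Zhang (2026) give directional conditions for one follower. Our genericity argument allows any number of agents and outcomes, and rests on a perturbation of costs that relaxes all incentive constraints at once.

Sufficient conditions for the single-agent first-order approach are given by Rogerson (1985), Jewitt (1988), Chaigneau, Edmans, and Gottlieb (2022), and Azevedo and Wolff (2025), among others. Our tangent condition combines two ideas from this literature. Jung and Kim (2015) place conditions on the distribution of the likelihood ratio, and Kirkegaard (2017) compares the outcome distribution with its linearization. To our knowledge, the reduction to downward deviations and the necessity of the condition for optimal contracts are new.

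\section{Model}\label{s:model}

Agents $i=1,\dots,n$ choose efforts $a_i\ge0$. Performance $Y(\bm a)\ge0$ is strictly increasing in each effort. At performance $y$, outcome $s$ in a finite set $\mathcal S$ has probability $P_s(y)>0$ and brings the principal revenue $v_s$. We call $P=(P_s)_s$ the \emph{outcome technology} and write $p_s(\bm a)=P_s(Y(\bm a))$.

A contract $\bm\tau$ pays agent $i$ the amount $\tau_i(s)\ge0$ at outcome $s$. His payoff is
\[
\U_i(\bm a)=W_i(Y(\bm a))-C_i(a_i),\qquad W_i(y)=\sum_sP_s(y)u_i(\tau_i(s)).
\]
The utility $u_i$ is strictly increasing, concave, and differentiable, with $u_i(0)=0$; we allow $u_i'(0)=\infty$. The cost $C_i$ is strictly increasing and strictly convex, with $C_i(0)=C_i'(0)=0$. The functions $Y$, $P_s$, and $C_i$ are three times continuously differentiable. A \emph{team} consists of $n$, $Y$, and the functions $u_i$ and $C_i$.

The principal's profit at performance $y$ is $R(y)=\sum_sP_s(y)\bigl(v_s-\sum_i\tau_i(s)\bigr)$. She chooses a contract together with a pure Nash equilibrium of the game it induces. An \emph{optimal contract} $\bm\tau^*$ always comes with an equilibrium $\bm a^*$ attaining the maximum profit, and we write $Y^*=Y(\bm a^*)$.

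\subsection{Remarks on the model}

This is the model of DGS, except that they assume two derivatives. We use the third only to differentiate an agent's second-order condition. The sufficiency half of Theorem~\ref{t:iff} needs just two continuous derivatives.

Agent $i$ is \emph{active} if $a_i^*>0$. An inactive agent is never paid, since removing his pay preserves the equilibrium. From now on, vectors, matrices, and sums over agents are restricted to the active set $A$.

\section{Optimal Contracts}\label{s:optimal}

We first recall the result of DGS, and then state a condition that dispenses with its hypothesis.

\subsection{Key objects}

Let $\bm\alpha$ and $\bm G$ be the gradient and Hessian of $Y$ at $\bm a^*$. Let $\bm U$ and $\bm H$ be diagonal, with $U_{ii}=W_i'(Y^*)$ and $H_{ii}=C_i''(a_i^*)$. The \emph{score} of outcome $s$ is $\ell_s(y)=P_s'(y)/P_s(y)$, and we abbreviate $\ell_s=\ell_s(Y^*)$. The first-order condition $U_{ii}\alpha_i=C_i'(a_i^*)$ shows that an active agent has $\alpha_i>0$ and is paid at some outcome with positive score.

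When the inverses exist, the spillover matrix is $\bm S=\bm H^{-1}\bm U\bm G$ and the centrality vector is $\bm c^\top=\bm\alpha^\top(\bm I-\bm S)^{-1}$. Theorem 1 of DGS states that there is a constant $\lambda$ with
\begin{equation}\tag{BC}\label{BC}
\alpha_ic_i\,\frac{u_i'(\tau_i^*(s))}{C_i''(a_i^*)}=\frac{\lambda}{\ell_s}\qquad\text{whenever }\tau_i^*(s)>0,
\end{equation}
under the following hypothesis, which we do \emph{not} maintain.

\begin{assumption}\label{as:diff}
Near $\bm\tau^*$ there is a differentiable selection of equilibria passing through $\bm a^*$.
\end{assumption}

It is useful to express balance without inverses.

\begin{definition}[Balance]
The contract is \emph{balanced} if there are $m_i>0$ and $\kappa\in\R$ such that
\begin{equation}\label{eq:bal}
\bm m^\top(\bm H-\bm U\bm G)=\kappa\bm\alpha^\top,\qquad \alpha_im_i\ell_s\le\frac1{u_i'(\tau_i^*(s))}\quad\text{for all }i,s,
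\end{equation}
with equality whenever $\tau_i^*(s)>0$.
\end{definition}

When centrality is defined, the first equation gives $m_i=\kappa c_i/C_i''(a_i^*)$, so a balanced contract satisfies \eqref{BC}. The definition also applies when centrality is undefined. For example, if $Y=(a_1+a_2)^2$ and $C_i=a_i^2/2$, then $\bm S\bm a^*=\bm U\bm\alpha=\bm a^*$ at every equilibrium. In that case $\kappa=0$, and $\bm m$ is an eigenvector centrality.

The new ingredient records the deviations that an agent is just willing to forgo.

\begin{definition}[Deterrence]
A \emph{deterrence operator} for agent $i$ assigns to a function $f$ of the action profile the number
\[
\D_i[f]=\sum_b\nu_i(b)\bigl[f(\bm a^*)-f(b,\bm a^*_{-i})\bigr]-\eta_i\,\partial_{ii}f(\bm a^*).
\]
The sum is over finitely many best responses $b\ne a_i^*$ to $\bm a^*_{-i}$. The \emph{weights} $\nu_i(b)$ and $\eta_i$ are nonnegative, and $\eta_i=0$ unless $\partial_{ii}\U_i(\bm a^*)=0$.
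\end{definition}

Call agent $i$ \emph{strict} if $a_i^*$ is his only best response and $\partial_{ii}\U_i(\bm a^*)<0$. All weights of a strict agent are zero.

\subsection{Balance at every optimal contract}

To state our genericity result, we embed the costs in the family
\[
C_i^\rho=C_i+\tfrac\rho2C_i^2,\qquad\rho\ge0,
\]
holding all other primitives fixed.

\begin{theorem}\label{t:main}
\begin{enumerate}[(i)]
\item At every optimal contract there are $\beta\in\{0,1\}$, $\bm m\in\R^A$, and deterrence operators $\D_i$, with $\beta$ and the weights not all zero, such that
\begin{align}
\bm m^\top(\bm H-\bm U\bm G)&=\kappa\bm\alpha^\top+\bm\omega^\top,\label{eq:AB1}\\
\alpha_im_i\ell_s+\frac{\D_i[p_s]}{p_s(\bm a^*)}&\le\frac{\beta}{u_i'(\tau_i^*(s))}\quad\text{for all }i,s,\label{eq:AB2}
\end{align}
with equality whenever $\tau_i^*(s)>0$. Here
\[
\omega_j=\sum_{i\ne j}\D_i[\partial_j\U_i],\qquad\kappa=\beta R'(Y^*)+\sum_im_i\alpha_iW_i''(Y^*).
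\]
\item For Lebesgue-almost every $\rho\ge0$, every optimal contract under the costs $C_i^\rho$ satisfies (i) with $\beta=1$.
\item There is an environment with two risk-neutral agents, two outcomes, and quadratic costs in which an optimal contract satisfies (i) only with $\beta=0$.
\end{enumerate}
\end{theorem}

The term $\omega_j$ measures how much $j$'s effort discourages his colleagues' deviations. It spreads through the network just as productivity does. Suppose that $\beta=1$ and centrality is defined, and put $\hat{\bm c}^\top=\bm\omega^\top(\bm I-\bm S)^{-1}$. Then a strict agent $i$ who is paid at $s$ satisfies
\[
\alpha_i\,(\kappa c_i+\hat c_i)\,\frac{u_i'(\tau_i^*(s))}{C_i''(a_i^*)}=\frac1{\ell_s}.
\]
The product formula thus survives for him, once his centrality includes deterrence. An agent who is not strict is, in addition, rewarded at outcomes that his own deviations would make less likely.

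Part (ii) says that this interpretation is almost always available, and part (iii) says that ``almost'' cannot be omitted. The following identity drives part (ii).

\begin{lemma}\label{l:convex}
Fix $\bm a$ and a vector $\tilde w_i\ge0$. Suppose that agent $i$ has cost $C_i^\rho$ and receives utility $(1+\rho C_i(a_i))\tilde w_i(s)$ at outcome $s$. Put $\delta=C_i(b)-C_i(a_i)$. His loss from deviating to $b$, divided by $1+\rho C_i(a_i)$, equals
\[
\sum_s\bigl[p_s(\bm a)-p_s(b,\bm a_{-i})\bigr]\tilde w_i(s)+\delta+\frac{\rho}{2(1+\rho C_i(a_i))}\,\delta^2.
\]
\end{lemma}

\begin{proof}
We have $C_i^\rho(b)-C_i^\rho(a_i)=(1+\rho C_i(a_i))\delta+\rho\delta^2/2$.
\end{proof}

\textit{Intuition for the proof of the theorem.} Part (i) is a multiplier rule. We divide each incentive constraint by the squared length of the deviation, which keeps the constraint from degenerating near the equilibrium action. For part (ii), Lemma~\ref{l:convex} shows that raising $\rho$ and rescaling pay preserves first-order conditions and relaxes all the other constraints. Up to a Lipschitz term, the principal's value is then monotone in $\rho$, and so has a finite derivative almost everywhere. This derivative bounds the shadow prices of the constraints. Full proofs are in the appendix.

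\begin{corollary}\label{c:local}
An optimal contract is balanced if every active agent is strict, or if Assumption~\ref{as:diff} holds.
\end{corollary}

The second case recovers the theorem of DGS. The first allows the equilibrium Jacobian to be singular.

\section{Implications: When does the original condition hold?}\label{s:iff}

The hypotheses of Corollary~\ref{c:local} concern the solution. We now ask which primitives guarantee balance.

\subsection{The tangent condition}

For $E\subseteq\mathcal S$, write $P_E=\sum_{s\in E}P_s$. A \emph{good-news event at $y$} is a set $\{s:\ell_s(y)>\theta\}$ with $\theta\ge0$.

\begin{definition}[Tangent condition]
The technology $P$ satisfies the \emph{tangent condition} if, for every $y>0$ and every good-news event $E$ at $y$,
\begin{equation}\label{eq:tangent}
P_E(z)\le P_E(y)+P_E'(y)(z-y)\qquad\text{for all }z\in[0,y).
\end{equation}
\end{definition}

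Rogerson's monotone likelihood ratio and convex distribution function conditions together make each such $P_E$ concave, so they imply the tangent condition. The converse is false. If one outcome has a concave increasing probability and all others have nonincreasing probabilities, the tangent condition holds however the latter are shaped.

\begin{definition}[Regular team]
A team is \emph{regular} if $\partial_iY(\bm a)/C_i'(a_i)$ is nonincreasing in $a_i>0$, for every $i$ and $\bm a_{-i}$.
\end{definition}

Any team whose performance is concave in each separate effort is regular, whatever the cross-partials. So is every linear-quadratic team studied by DGS, including those in which performance is convex in own effort.

\subsection{Characterization}

\begin{theorem}\label{t:iff}
Fix an outcome technology $P$.
\begin{enumerate}[(i)]
\item If $P$ satisfies the tangent condition, then for all revenues and all regular teams, every optimal contract is balanced.
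\item If it does not, there are revenues and a regular two-agent team, with $Y=z+a_1+a_2$ for a constant $z$ and with $C_i''>0$, such that optimal contracts exist and none of them satisfies \eqref{BC}.
\end{enumerate}
\end{theorem}

The tangent condition mentions only reductions in performance, although agents can also deviate upward. The next lemma closes this gap.

\begin{lemma}\label{l:up}
Under the tangent condition, the inequality in \eqref{eq:tangent} also holds for all $z>y$.
\end{lemma}

\textit{Intuition for the proof of the theorem.} The cheapest way to provide a given marginal incentive is a sum of bonuses on good-news events. By Lemma~\ref{l:up} and regularity, such bonuses deter all deviations, so only first-order conditions constrain the principal. For the converse, we choose an agent's utility so that his cheapest contract is nearly a single bonus on an event violating \eqref{eq:tangent}. His marginal cost is nearly constant up to a capacity, and high revenue makes the principal want him near that capacity. Balance with a second agent then limits his bonus so tightly that he prefers to shirk.

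Two corollaries describe the boundary further.

\begin{corollary}\label{c:binary}
Suppose there are two outcomes and the probability of success is strictly increasing. Optimal contracts are balanced for all revenues and all regular teams if and only if that probability is concave.
\end{corollary}

\begin{corollary}\label{c:irregular}
For every nonconstant $P$, there are revenues and a team for which optimal contracts exist and none is balanced.
\end{corollary}

Thus no informative outcome technology guarantees balance without some restriction on the team.

\section{Participation constraints and multidimensional performance}\label{s:ext}

Now let $Y$ take values in $\R^k$, with no monotonicity requirement, and let each $P_s$ be a positive $C^3$ function on $\R^k$. Taking $Y(\bm a)=\bm a$ allows arbitrary dependence of outcomes on efforts. Suppose also that agent $i$ must receive a payoff of at least $\bar u_i$. Inactive agents can be given constant pay without loss, and we assume that they are.

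Productivities $\alpha_i=\partial_iY(\bm a^*)$ and scores $\ell_s=\nabla P_s(Y^*)/P_s(Y^*)$ are now vectors. The matrix $\bm U\bm G$ is replaced by $Z_{ij}=\nabla W_i(Y^*)\cdot\partial_{ij}Y(\bm a^*)$, which sums one network for each dimension of performance.

\begin{theorem}\label{t:ext}
\begin{enumerate}[(i)]
\item Parts (i) and (ii) of Theorem~\ref{t:main} hold in this model, with \eqref{eq:AB1} and \eqref{eq:AB2} replaced by
\begin{align}
m_jC_j''(a_j^*)-\sum_im_iZ_{ij}&=\kappa\cdot\alpha_j-\gamma_jC_j'(a_j^*)+\omega_j,\label{eq:G1}\\
\gamma_i+m_i\,\alpha_i\cdot\ell_s+\frac{\D_i[p_s]}{p_s(\bm a^*)}&\le\frac\beta{u_i'(\tau_i^*(s))}.\label{eq:G2}
\end{align}
Here $\gamma_i\ge0$ is a further weight, equal to zero unless $i$'s participation constraint binds, and $\kappa=\beta\nabla R+\sum_i(m_i\nabla^2W_i\,\alpha_i+\gamma_i\nabla W_i)$, evaluated at $Y^*$.
\item Suppose there are no participation constraints, and that for every $i$ and $\bm a_{-i}$ the technology $e\mapsto\bigl(p_s(C_i^{-1}(e),\bm a_{-i})\bigr)_s$ satisfies the tangent condition. Then at every optimal contract one can take $\beta=1$ and all weights zero.
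\end{enumerate}
\end{theorem}

A binding participation constraint raises the agent's pay formula by $\gamma_i$ at every outcome. It also subtracts $\gamma_iC_i'(a_i^*)$ from his direct contribution to centrality, because the principal must now reimburse his effort.

\section{Concluding discussion}

Without Assumption~\ref{as:diff}, the balance condition can fail. Theorem~\ref{t:main} says what replaces it, and Theorem~\ref{t:iff} says when no replacement is needed. We end with two limits of these results.

\subsection{Particular teams}
Theorem~\ref{t:iff} is exact as a statement about all regular teams. When the tangent condition fails, a particular team may still have balanced optimal contracts. Restricting risk attitudes, as in Jewitt (1988), or requiring high outside options, as in Azevedo and Wolff (2025), should enlarge the class of admissible technologies. We have not characterized those classes.

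\subsection{Sufficiency}
Like \eqref{BC}, our conditions are necessary for optimality. They do not select among stationary contracts or determine which agents are active.

\appendix
\section{Omitted proofs}

\subsection{Preliminaries}

We work in the model of Section~\ref{s:ext}. When $k=1$ and there are no participation constraints, \eqref{eq:G1}--\eqref{eq:G2} reduce to \eqref{eq:AB1}--\eqref{eq:AB2}.

Let $h_i=u_i^{-1}$. This function is convex and continuously differentiable, with $h_i'(u_i(\tau))=1/u_i'(\tau)$. By Jensen's inequality, an inactive agent's expected pay is at least $h_i(\max\{\bar u_i,0\})$. A constant payment of that amount makes zero effort optimal whatever others do. We fix these payments and drop the inactive agents.

The principal's variables are then $x=(\bm a,w)$, where $w_i(s)=u_i(\tau_i(s))$. Her profit $\Pi(x)$ is continuously differentiable. Let $x^*$ be the optimum, and define
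\begin{gather*}
V_i(x;b)=\sum_sp_s(b,\bm a_{-i})w_i(s)-C_i(b),\qquad F_i(x)=\partial_bV_i(x;a_i),\\
g_{i,b}(x)=-\int_0^1(1-t)\,\partial_{bb}V_i\bigl(x;a_i+t(b-a_i)\bigr)\,dt.
\end{gather*}
By Taylor's formula,
\begin{equation}\label{eq:taylor}
(b-a_i)^2g_{i,b}(x)=V_i(x;a_i)-V_i(x;b)+(b-a_i)F_i(x).
\end{equation}
Since $F_i(x^*)=0$, agent $i$ is paid at some outcome $s_i$ with $\partial_ip_{s_i}(\bm a^*)>0$. Hence $V_i(x^*;a_i^*)\ge V_i(x^*;0)>0$. Choose $\bar b$ with $C_i(\bar b)>w_i^*(s)$ for all $i,s$. For $x$ near $x^*$, every deviation above $\bar b$ is then unprofitable.

Let $(g_r)_{r\in J}$ list the functions $g_{i,b}$ with $b\in[0,\bar b]$, together with the participation slacks $V_i(x;a_i)-\bar u_i$. The set $J$ is compact, and $g_r$ and $\nabla g_r$ are continuous in $(r,x)$. By \eqref{eq:taylor}, a point near $x^*$ is feasible if and only if
\[
w\ge0,\qquad F(x)=0,\qquad g_r(x)\ge0\quad\text{for all }r\in J.
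\]
Let $J^*=\{r:g_r(x^*)=0\}$. The constraint $g_{i,b}$ binds exactly when $b\neq a_i^*$ is a best response, or when $b=a_i^*$ and $\partial_{ii}\U_i(\bm a^*)=0$.

All gradients below are taken at $x^*$. Let $T$ be the cone of directions $d$ such that $\nabla F_i\cdot d=0$ for all $i$, and whose $w_i(s)$-coordinate is nonnegative whenever $w_i^*(s)=0$. Let $T^\circ=\{q:q\cdot d\le0\text{ for all }d\in T\}$, and put
\[
\Delta(d)=\max\bigl(\{0\}\cup\{-\nabla g_r\cdot d:r\in J^*\}\bigr).
\]

\begin{lemma}\label{l:curve}
For each $d\in T$ there is a curve $x(t)=x^*+td+o(t)$, $t\ge0$, along which $w\ge0$, $F=0$, and $\min_rg_r\ge-t\Delta(d)-o(t)$. If $\nabla g_r\cdot d>0$ for all $r\in J^*$, then $x(t)$ is feasible for small $t$.
\end{lemma}

\begin{proof}
At $x^*+td$ we have $F=o(t)$. The positive coordinate $w_i(s_i)$ enters $F_i$ affinely with nonzero coefficient, and enters no other $F_j$. Adjusting these coordinates by $o(t)$ restores $F=0$.

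Uniformly in $r$, we have $g_r(x(t))=g_r(x^*)+t\nabla g_r\cdot d+o(t)$. Take any number $c$ with $c<\nabla g_r\cdot d$ for all $r\in J^*$. The set $\{r:\nabla g_r\cdot d\le c\}$ is compact and misses $J^*$, so $g_r(x^*)$ is bounded away from zero on it. Off this set, $g_r(x(t))\ge ct-o(t)$. The first claim follows by letting $c\uparrow-\Delta(d)$, and the second by taking $c>0$.
\end{proof}

\begin{lemma}\label{l:translate}
Fix $\beta$ and the weights. Conditions \eqref{eq:G1}--\eqref{eq:G2}, with equality at paid outcomes, hold for some $\bm m$ if and only if
\begin{equation}\label{eq:polar}
\beta\nabla\Pi+\sum_{r\in J^*}\sigma_r\nabla g_r\in T^\circ.
\end{equation}
Here $\sigma_{i,b}=(b-a_i^*)^2\nu_i(b)$ for $b\ne a_i^*$, $\sigma_{i,a_i^*}=2\eta_i$, and $\sigma_r=\gamma_i$ for $i$'s participation constraint.
\end{lemma}

\begin{proof}
By Farkas' lemma, $q\in T^\circ$ if and only if adding some combination of the $\nabla F_i$ to $q$ makes its action coordinates zero and its payment coordinates nonpositive, and zero where $w_i^*(s)>0$. We compute the coordinates of each $\nabla g_r$, writing $j$ for an agent other than $i$.

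For a best response $b\ne a_i^*$, differentiating \eqref{eq:taylor} gives
\[
(b-a_i^*)^2\nabla g_{i,b}=\nabla\bigl[V_i(x;a_i)-V_i(x;b)\bigr]+(b-a_i^*)\nabla F_i.
\]
We absorb the last term into the coefficient of $\nabla F_i$. The first term has $a_i$-coordinate $F_i(x^*)=0$, $a_j$-coordinate $\partial_j\U_i(\bm a^*)-\partial_j\U_i(b,\bm a^*_{-i})$, and $w_i(s)$-coordinate $p_s(\bm a^*)-p_s(b,\bm a_{-i}^*)$.

If $g_{i,a_i^*}$ binds, then $2\nabla g_{i,a_i^*}$ has $a_j$-coordinate $-\partial_{ii}\partial_j\U_i$ and $w_i(s)$-coordinate $-\partial_{ii}p_s$. Its $a_i$-coordinate is a multiple of $\partial_{iii}\U_i(\bm a^*)$. This is zero, because $a_i^*$ is an interior maximum at which the second derivative vanishes. Finally, a participation constraint has $a_i$-, $a_j$-, and $w_i(s)$-coordinates $0$, $\partial_j\U_i$, and $p_s$.

Thus \eqref{eq:polar} says that, for some $\bm m$,
\begin{gather*}
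\beta\nabla R\cdot\alpha_j+\sum_im_i\,\partial_{ij}\U_i+\omega_j+\sum_{i\ne j}\gamma_i\,\partial_j\U_i=0,\\
m_i\,\partial_ip_s+\D_i[p_s]+\gamma_ip_s\le\beta p_sh_i'(w_i^*(s)),
\end{gather*}
with equality at paid outcomes. The second line is \eqref{eq:G2}. The first becomes \eqref{eq:G1} on substituting $\partial_{ij}\U_i=\alpha_i^\top\nabla^2W_i\,\alpha_j+Z_{ij}-H_{ij}$, $\partial_j\U_i=\nabla W_i\cdot\alpha_j$ for $i\neq j$, and $\nabla W_j\cdot\alpha_j=C_j'(a_j^*)$.
\end{proof}

We will use the following form of the separation theorem: if a compact convex set $Q$ misses $T^\circ$, then some $d\in T$ satisfies $q\cdot d>0$ for all $q\in Q$.

\subsection{Proof of Theorem~\ref{t:main}(i)--(ii) and Theorem~\ref{t:ext}(i)}

\textit{Existence of multipliers.} By Lemma~\ref{l:curve} and optimality, no $d\in T$ has both $\nabla\Pi\cdot d>0$ and $\nabla g_r\cdot d>0$ for all $r\in J^*$. So the convex hull of the compact set $\{\nabla\Pi\}\cup\{\nabla g_r:r\in J^*\}$ meets $T^\circ$. This gives \eqref{eq:polar} with finitely many nonnegative coefficients, not all zero. Rescale so that $\beta\in\{0,1\}$ and apply Lemma~\ref{l:translate}.

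\medskip
\textit{Generic nondegeneracy.} It suffices to find $\Lambda\geq 0$ such that
\begin{equation}\label{eq:calm}
\nabla\Pi\cdot d\le\Lambda\Delta(d)\qquad\text{for all }d\in T.
\end{equation}
Indeed, the set $\nabla\Pi+\Lambda\operatorname{conv}(\{0\}\cup\{\nabla g_r:r\in J^*\})$ then meets $T^\circ$, which is \eqref{eq:polar} with $\beta=1$.

\textit{Step (i): the exceptional set.} Fix an active set, and use the coordinates $(\bm a,\tilde w)$ of Lemma~\ref{l:convex}. Write $\Pi^\rho(\bm a,\tilde w)$ for profit. In these coordinates incentive constraints relax as $\rho$ rises, by that lemma. So do participation constraints. To see this, let $\bar w_i=\sum_sp_s(\bm a)\tilde w_i(s)$. Agent $i$'s payoff is
\begin{equation}\label{eq:payoff}
\bar w_i-C_i(a_i)+\rho\,C_i(a_i)\bigl(\bar w_i-C_i(a_i)/2\bigr),
\end{equation}
and if this is nonnegative then $\bar w_i>C_i(a_i)/2$.

Consider a compact box $B$ of points $(\bm a,\tilde w)$ with $a_i>0$ and $\tilde w\ge0$, and a compact interval $I$ of parameters. Require all endpoints to be rational, and all utility payments on $B\times I$ to lie in the ranges of the $u_i$. Let $\Phi(\rho)$ be the supremum of $\Pi^\rho$ over the points of $B$ that are feasible at $\rho$. On $B\times I$, profit is Lipschitz in $\rho$ with some constant $L$. Hence $\Phi(\rho)+L\rho$ is nondecreasing on the subinterval of $I$ where $\Phi$ is finite. By Lebesgue's theorem, $\Phi$ is differentiable almost everywhere on that subinterval.

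Let $\mathcal N$ consist of $0$ and of all endpoints and points of nondifferentiability, over the countably many choices of active set, $B$, and $I$. This is a null set. Fix $\rho\notin\mathcal N$ and an optimum $x^*$ under the costs $C_i^\rho$, and form $F$ and the $g_r$ with these costs. Choose $I$ with $\rho$ in its interior, and $B$ containing all points with $\tilde w\geq0$ near the optimum. Then $\Phi(\rho)=\Pi(x^*)$, and $\Phi'(\rho)$ exists.

\textit{Step (ii): repairing small violations.} There is a constant $K$ with the following property. If $x$ is near $x^*$, $\eps\ge0$ is small, $w\ge0$, $F(x)=0$, and $g_r(x)\ge-\eps$ for all $r$, then the corresponding point $(\bm a,\tilde w)$ is feasible at $\rho'=\rho+K\eps$.

Indeed, by \eqref{eq:taylor}, the expression in Lemma~\ref{l:convex} is at least $-\eps(b-a_i)^2$ for $b\le\bar b$, and it is positive for $b>\bar b$. Convexity of $C_i$ gives $|\delta|\ge|b-a_i|\,C_i(a_i)/a_i$. The coefficient of $\delta^2$ has derivative $\frac12(1+\rho C_i(a_i))^{-2}$ in $\rho$. These factors are locally bounded away from zero, and so is the slope of \eqref{eq:payoff} in $\rho$. Any large enough $K$ therefore works.

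\textit{Step (iii): the bound.} Apply Step (ii) to the curve of Lemma~\ref{l:curve}, with $\eps=t\Delta(d)+o(t)$. For small $t$,
\[
\Pi(x(t))\le\Phi(\rho')+L(\rho'-\rho)\le\Pi(x^*)+K\bigl(|\Phi'(\rho)|+1+L\bigr)\bigl(t\Delta(d)+o(t)\bigr).
\]
Dividing by $t$ and letting $t\to0$ gives \eqref{eq:calm}. \qed

\subsection{Proof of Theorem~\ref{t:main}(iii)}

Let $\mathcal S=\{0,1\}$, $v_0=0$, $v_1=64$, and $C_i=a_i^2/2$. For a small $\zeta>0$, let $h_1(w)=\zeta w$ and $h_2(w)=w$. We measure effort by its cost $e_i=a_i^2/2$. Choose smooth convex functions $f_1,f_2$ on $[0,\infty)$ with negative derivatives such that
\begin{align*}
&f_1(0)=\tfrac9{10},&&f_1>\tfrac15,&&f_1'=-1\text{ wherever }f_1\ge\tfrac14,\\
&f_2(0)=1,&&f_2>\tfrac1{16},&&f_2'=-1\text{ wherever }f_2\ge\tfrac1{16}+\zeta.
\end{align*}
Suppose first that success has probability $q(e)=1-f_1(e_1)f_2(e_2)$. This is concave in each $e_i$. So every profile is implementable, most cheaply by $w_i(0)=0$ and $w_i(1)=1/\partial_iq(e)$ for active agents. The resulting profit is
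\[
\pi(e)=q(e)\Bigl(64-\sum_{i:e_i>0}h_i\bigl(1/\partial_iq(e)\bigr)\Bigr).
\]

Let $\Omega=\{e:\pi(e)>59.9\}$. At $f_1=\frac12$ and $f_2=\frac1{16}+\zeta$, profit tends to $60.0625$ as $\zeta\to0$, so $\Omega$ is nonempty for small $\zeta$. Since $\pi\le64(1-f_2/5)$, we have $f_2<\frac13$ on $\Omega$. Agent 2 is thus active there, and $\pi\le(1-f_1/16)(64-1/f_1)$ forces $\frac13<f_1<\frac34$. Also, $\Omega$ is bounded because $f_2'\to0$. Hence $\Omega$ is open, with compact closure in the open quadrant. As $\pi=59.9$ on its boundary, some $e^*\in\Omega$ has $\nabla\pi(e^*)\ne0$.

Choose a smooth $\psi\ge0$ that is positive exactly on $\Omega\setminus\{e^*\}$ and vanishes with all derivatives elsewhere. Scale it so that $\tilde q=q-\psi$ has positive partial derivatives. Our environment has $Y=\tilde q$, with $P_1$ any smooth increasing function into $(0,1)$ that equals the identity on $[\frac1{10},\frac{79}{80}]$.

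No point of $\Omega\setminus\{e^*\}$ is implementable. There, $\tilde q(\cdot,e_2)$ lies strictly below its chord between the points where $f_1=\frac9{10}$ and $f_1=\frac14$, so agent 1 prefers one of those two points. Profiles outside $\Omega$ yield at most $59.9$. The contract that implements $e^*$ under $q$ still does so, since $\tilde q\le q$ with equality at $e^*$. It is therefore optimal.

Under this contract, each best response under $\tilde q$ is a best response under $q$ at which $\psi=0$. So if \eqref{eq:AB1}--\eqref{eq:AB2} held with $\beta=1$, they would also hold under $q$. By Lemma~\ref{l:translate}, whose proof does not use optimality, so would \eqref{eq:polar}. Under $q$, however, the cheapest implementations of nearby profiles form a smooth feasible surface through $x^*$. Each tangent $d$ to it has $\pm d\in T$, and $\nabla g_r\cdot d=0$ for $r\in J^*$ because $g_r$ is minimized on the surface at $x^*$. Then \eqref{eq:polar} gives $\nabla\pi(e^*)=0$, a contradiction. \qed

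\subsection{Proof of Corollary~\ref{c:local}}

It suffices to show that $\nabla\Pi\in T^\circ$. Lemma~\ref{l:translate} then gives \eqref{eq:bal}, and the equality at $s_i$ gives $m_i>0$. If all active agents are strict, then $J^*$ is empty and Lemma~\ref{l:curve} yields the claim.

Under Assumption~\ref{as:diff}, let $\bm a(w)$ be the selection, with inactive agents unpaid. Differentiating $F(\bm a(w),w)=0$ gives $F_a\,D\bm a=-F_w$. The matrix $F_w$ has full row rank, so $F_a$ is invertible. Every $d=(d_a,d_w)\in T$ therefore has $d_a=D\bm a\,d_w$. It is tangent to the feasible curve $(\bm a(w^*+td_w),w^*+td_w)$, and so $\nabla\Pi\cdot d\le0$. \qed

\subsection{Proof of Lemma~\ref{l:up}}

Letting $z\uparrow y$ in \eqref{eq:tangent} shows that $P_E''(y)\le0$ for every good-news event $E$ at every $y>0$. Fix $y$ and $E=\{s:\ell_s(y)>\theta\}$. For $z\ge y$, put
\[
\mu(z)=1+\theta(z-y),\qquad\varphi_s(z)=\mu(z)P_s'(z)-\theta P_s(z),\qquad\Psi(z)=\sum_s\max\{\varphi_s(z),0\}.
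\]
Then $\varphi_s'=\mu P_s''$. The set $E(z)=\{s:\varphi_s(z)>0\}$ is the good-news event at $z$ with threshold $\theta/\mu(z)$. The function $\Psi$ is locally Lipschitz, and almost everywhere $\Psi'(z)=\mu(z)P_{E(z)}''(z)\le0$. Therefore
\[
\sum_{s\in E}\varphi_s(z)\le\Psi(z)\le\Psi(y)=\sum_{s\in E}\varphi_s(y).
\]
With $f(z)=P_E(z)-P_E(y)-P_E'(y)(z-y)$, this inequality reads $\mu f'-\theta f\le0$. So $f/\mu$ is nonincreasing. Since $f(y)=0$, we get $f\le0$. \qed

\subsection{Proof of Theorem~\ref{t:iff}(i) and Theorem~\ref{t:ext}(ii)}

Call $\sum_sP_s'(y)w_s$ the \emph{slope} of a vector $w\ge0$ of utility payments at $y$, and call $\sum_sP_s(y)h_i(w_s)$ its \emph{cost}.

\begin{lemma}\label{l:cheap}
Suppose some $w\ge0$ has slope $\xi>0$ at $y$. Then a cheapest such vector exists. Every cheapest vector satisfies $h_i'(w_s)\ge m\ell_s(y)$ for some $m>0$, with equality if $w_s>0$. Some cheapest vector is a nonnegative combination of indicators of good-news events at $y$.
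\end{lemma}

\begin{proof}
Bounded cost implies bounded payments, so a minimizer exists. The constraints are linear, so the Kuhn--Tucker conditions hold. Some paid outcome has positive score, which gives $m>0$.

Now average a minimizer, with weights $P_s(y)$, over outcomes with equal scores. This preserves the slope and, by Jensen's inequality, does not raise the cost. The Kuhn--Tucker conditions show that the result is zero at nonpositive scores and nondecreasing in the score. It therefore has the stated form.
\end{proof}

Take any $x=(\bm a,w)$ near $x^*$ with $w\ge0$ and $F(x)=0$, and let $y=Y(\bm a)>0$. Agent $i$'s payments have slope $\xi_i=C_i'(a_i)/\partial_iY(\bm a)$. Replace them with a cheapest vector of the form in Lemma~\ref{l:cheap}. Under the new contract, for every $b\ge0$,
\[
W_i(Y(b,\bm a_{-i}))-W_i(y)\le\xi_i\bigl(Y(b,\bm a_{-i})-y\bigr)\le C_i(b)-C_i(a_i).
\]
The first inequality follows from \eqref{eq:tangent} and Lemma~\ref{l:up}. The second follows by integration, since regularity makes $\xi_i\,\partial_iY(t,\bm a_{-i})-C_i'(t)$ nonnegative for $0<t<a_i$ and nonpositive for $t>a_i$.

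So $\bm a$ is an equilibrium of a weakly cheaper contract, and $\Pi(x)\le\Pi(x^*)$. Applying this along the curves of Lemma~\ref{l:curve} gives $\nabla\Pi\in T^\circ$. Balance follows as in Corollary~\ref{c:local}.

For Theorem~\ref{t:ext}(ii), apply Lemmas~\ref{l:up} and~\ref{l:cheap} to agent $i$'s own technology at $e=C_i(a_i)>0$. Their proofs use derivatives only at positive arguments. The condition $F_i=0$ says that the slope is one, so the tangent inequality is exactly $i$'s incentive constraint. Again $\nabla\Pi\in T^\circ$, and Lemma~\ref{l:translate} applies. \qed

\subsection{Proof of Theorem~\ref{t:iff}(ii)}

\textit{Step (i): choosing a violation.} Suppose \eqref{eq:tangent} fails for $y$, $E$, and $z_0<y$. Then $E$ is nonempty. Raising the threshold slightly, take $\theta>0$ with $\ell_s(y)>\theta$ on $E$ and $\ell_s(y)<\theta$ off $E$. All these strict inequalities persist when $y$ moves slightly. The boundary of each closed set $\{P_s'=0\}$ is nowhere dense, so we may assume that $\mathcal S_+=\{s:\ell_s(t)>0\}$ is the same for all $t$ near $y$.

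For a positive integer $K$, let $\phi(r)=\max\{r-1,0\}^{1/K}$ and $w_s^0=\phi(\ell_s(y)/\theta)$. As $K\to\infty$, $w^0$ tends to the indicator of $E$. Fix $K$ so large that $W(t)=\sum_sw_s^0P_s(t)$ also lies strictly above its tangent at $y$ when $t=z_0$. Put
\[
\xi=W'(y)>0,\qquad\bar w=\max_sw_s^0,\qquad D(t)=\frac{W(y)-W(t)}{y-t}.
\]
Then $D(z_0)<\xi$, and $D(t)\to\xi$ as $t\to y$. Choose $\xi_0\in(\max\{0,D(z_0)\},\xi)$, and let $z$ be the largest $t<y$ with $D(t)=\xi_0$. Then
\begin{equation}\label{eq:rise}
W(y)-W(t)\ge\xi_0(y-t)\qquad\text{for }t\in[z,y].
\end{equation}
Choose $\bar a_2\in(0,y-z)$ with $D(z+\bar a_2)<\xi$, and set $\bar a_1=y-z-\bar a_2$.

\textit{Step (ii): candidate contracts.} For nonempty $\Sigma\subseteq\mathcal S_+$, let $w^\Sigma(m,t)$ pay $\phi(m\ell_s(t))$ at $s\in\Sigma$ and zero elsewhere. For $t$ near $y$, its slope at $t$ is continuous in $(m,t)$. As $m$ rises from zero, the slope is first zero and then strictly increases without bound. So exactly one vector $w^\Sigma(m,y)$ has slope $\xi$; call it $w^\Sigma$. Note that $w^{\mathcal S_+}=w^0$. By monotonicity and continuity,
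\begin{equation}\label{eq:conv}
w^\Sigma(m,t)\to w^\Sigma\quad\text{whenever }t\to y\text{ and the slope tends to }\xi.
\end{equation}

Define
\[
Q(w;t,t')=2\int_0^1(1-r)\sum_sw_sP_s''\bigl(t+r(t'-t)\bigr)\,dr.
\]
Expected utility from $w$ at $t'$ exceeds its tangent at $t$ by $Q(w;t,t')(t'-t)^2/2$. Let $\chi(w)$ be the maximum of $Q(w;y,t')$ over $t'\in[z+\bar a_2,y]$. We have $\chi(w^0)>0$, because $D(z+\bar a_2)<\xi$. Fix $\sigma$ with $0<\sigma<\min\{\chi(w^0),\xi/\bar a_1\}$ that differs from each of the finitely many numbers $\chi(w^\Sigma)$.

\textit{Step (iii): the team.} Let $Y=z+a_1+a_2$, $h_1(w)=w+w^{K+1}/(K+1)$, and $h_2(w)=w$. Given a small $\eps>0$, put $B=2\xi(y-z)/\eps$. Choose $M\ge1/\eps$ with $h_1(B\bar w)+h_2(B\bar w)<M\eps/2$, and set $v_s=Mw_s^0$.

Both costs will be smooth, with $C_i(0)=C_i'(0)=0$ and
\[
C_i''>0,\qquad C_i'(\bar a_i)=\xi,\qquad C_i(\bar a_i+\eps)>M\bar w.
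\]
Choose $C_2$ first. Let $L$ bound all scores on $[0,y+1]$, and put
\[
\Gamma=\frac{LM\bar w}{C_2'(\bar a_2/2)}\max_{[0,\bar a_2+\eps]}C_2''.
\]
Then choose $C_1$ so that, in addition, $C_1''\ge\sigma$ everywhere, $C_1''=\sigma$ on $[\eps,\bar a_1]$, and $C_1''>\Gamma$ wherever $C_1'>\xi+\eps$. This is possible on $[0,\eps]$ because $\xi>\sigma\bar a_1$. To the right of $\bar a_1$, let $C_1''$ rise quickly to a large constant. The team is regular, and $\alpha_i=c_i=1$.

\textit{Step (iv): locating the optimum.} Offer both agents the utility payments $Bw^0$. A maximizer of $BW(Y(\bm a))-C_1(a_1)-C_2(a_2)$ exists and is an equilibrium. Comparing it with $(\bar a_1,\bar a_2)$, and using $C_i(\bar a_i)\le\xi\bar a_i$, shows that $W\ge W(y)-\eps/2$ there. Profit therefore exceeds $M(W(y)-\eps)>0$.

At any equilibrium with nonnegative profit, expected pay is at most $M\bar w$. Since $u_i(\tau)\le\tau$ and zero effort is available, $C_i(a_i)\le M\bar w$, and so $a_i<\bar a_i+\eps$. Outcome probabilities are then bounded below, so payments are bounded. The set of these contract--equilibrium pairs is also closed, and hence an optimum exists.

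At any optimum, $W(Y^*)>W(y)-\eps$, and \eqref{eq:rise} gives $Y^*>y-\eps/\xi_0$. Thus $a_i^*\to\bar a_i$ and $Y^*\to y$ as $\eps\to0$. In particular, both agents are active for small $\eps$.

\textit{Step (v): what \eqref{BC} would imply.} Suppose that along some sequence $\eps\to0$ there are optimal contracts satisfying \eqref{BC}. Put $m_i=1/(\lambda C_i''(a_i^*))$. Then $h_i'(w_i^*(s))=m_i\ell_s$ at every paid outcome. Hence $m_i>0$, and all paid outcomes lie in $\mathcal S_+$.

Since $h_1'\ge1$, we have $m_1\ge1/L$. Agent 2 is paid only where $\ell_s=1/m_2$, so his first-order condition gives
\[
C_2'(\bar a_2/2)\le C_2'(a_2^*)=\sum_sP_s(Y^*)\ell_sw_2^*(s)\le M\bar w/m_2.
\]
It follows that $C_1''(a_1^*)=C_2''(a_2^*)\,m_2/m_1\le\Gamma$, and therefore $C_1'(a_1^*)\le\xi+\eps$. As $a_1^*\to\bar a_1$ and $C_1''=\sigma$ on $[\eps,\bar a_1]$, we get $C_1'(a_1^*)\to\xi$.

Pass to a subsequence on which agent 1 is paid at a fixed set $\Sigma$ of outcomes. Since $h_1'(w)=1+w^K$, we have $w_1^*=w^\Sigma(m_1,Y^*)$. Its slope is $C_1'(a_1^*)$, so $w_1^*\to w^\Sigma$ by \eqref{eq:conv}.

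\textit{Step (vi): the contradiction.} Suppose first that $\chi(w^\Sigma)>\sigma$. Choose $t'\in(z+\bar a_2,y)$ with $Q(w^\Sigma;y,t')>\sigma$, and let agent 1 deviate to $b=t'-z-\bar a_2$. His saving in cost tends to $\xi(y-t')-\sigma(y-t')^2/2$. His net gain therefore tends to
\[
\tfrac12\bigl(Q(w^\Sigma;y,t')-\sigma\bigr)(y-t')^2>0,
\]
contradicting equilibrium.

Suppose instead that $\chi(w^\Sigma)<\sigma$. For small $\eps$, uniform continuity gives $Q(w;Y^*,z+a_2^*+b)<\sigma$ for all $b\in[0,\bar a_1+\eps]$ and all $w$ near $w_1^*$. Take any such $w\ge0$ with the same slope as $w_1^*$. Since $C_1''\ge\sigma$, no deviation in $[0,\bar a_1+\eps]$ is profitable under $w$. Larger efforts cost more than $\bar w/\eps$, which exceeds every $w_s$. So replacing $w_1^*$ with $w$ preserves the equilibrium.

By optimality, $w_1^*$ is a local minimizer of cost given its slope, and by convexity it is a global one. Lemma~\ref{l:cheap} gives $w_1^*=w^{\mathcal S_+}(m,Y^*)$ for some $m$. Then \eqref{eq:conv} yields $w^\Sigma=w^0$, contradicting $\chi(w^0)>\sigma$.

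Hence, for all small $\eps$, no optimal contract satisfies \eqref{BC}. \qed

\subsection{Proof of Corollary~\ref{c:binary}}

The only nonempty good-news event is success, so concavity of its probability $P_1$ implies the tangent condition. Conversely, the tangent condition gives $P_1''(y)\le0$ at every $y>0$ with $P_1'(y)>0$. At any other $y>0$, the nonnegative function $P_1'$ has a minimum, so $P_1''(y)=0$. Now apply Theorem~\ref{t:iff}. \qed

\subsection{Proof of Corollary~\ref{c:irregular}}

Choose $y>0$ at which $E=\{s:P_s'(y)>0\}$ is nonempty. Take a smooth $f:[0,\infty)\to[0,\infty)$ with $f'>0$, $f(y)=y$, $f'(y)=1$, and $f''(y)$ so large that $(P_E\circ f)''(y)>0$. Then $P\circ f$ violates the tangent condition. Theorem~\ref{t:iff} gives revenues and a team, with performance $\tilde Y$, for which optimal contracts exist and none is balanced.

The technology $P$ with performance $f(\tilde Y)$ defines the same game. This change leaves each product $\alpha_i\ell_s$ unchanged, rescales $\bm\alpha$, and alters $\bm m^\top\bm U\bm G$ by a multiple of $\bm\alpha^\top$. It therefore does not affect whether \eqref{eq:bal} can be satisfied. \qed

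\end{document}
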